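\documentclass[12pt]{article}

\usepackage{amssymb,amsmath}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newcommand{\sh}{\operatorname{sh}_\gamma}
\newcommand{\ep}{\varepsilon}

\begin{document}
\begin{center}
{\Large\bf \boldmath Singular oscillator beyond the $SU(1,1)$ group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{6mm}

\begin{abstract}
Transition probabilities of a singular oscillator are found exactly in two
cases that the $SU(1,1)$ solution does not cover. The first is a
$d$-dimensional singular oscillator with an arbitrary time-dependent frequency
matrix. The second is the one-dimensional oscillator with broken scale
invariance, including the regime of fall to the centre, under a
three-parameter family of smooth frequency ramps.
\end{abstract}

\vspace*{6mm}

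Feynman's disentangling of operators \cite{Feynman} is most effective when the
Hamiltonian belongs to a small Lie algebra, see the review \cite{UFN}. Popov and
Trusov \cite{PT} used this for the singular oscillator
\begin{equation}
H=\frac12p^2+\frac12\omega^2(t)x^2+\frac{g}{8x^2},\qquad x>0,\qquad \hbar=m=1.
\label{H1}
\end{equation}
They took $g>-1$ and the regular boundary condition at $x=0$, so that the states
form the $su(1,1)$ representation of lowest weight
$j=\frac12+\frac14\sqrt{1+g}$. For any $\omega(t)$ the transition probabilities
are then the squared matrix elements of $e^{\theta(J_+-J_-)}$,
\begin{equation}
w^{(j)}_{mn}(\rho)=w^{(j)}_{nm}(\rho)=\frac{m!\,\Gamma(n+2j)}{n!\,\Gamma(m+2j)}
\rho^{n-m}(1-\rho)^{2j}\left[P_m^{(n-m,2j-1)}(1-2\rho)\right]^2,\quad n\ge m,
\label{w1}
\end{equation}
as found earlier in \cite{DMM}. Here $\rho=\tanh^2\theta$ is the classical
reflection coefficient. They also gave the generating function
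\begin{equation}
\sum_{m,n}w^{(j)}_{mn}u^mv^n=\frac{\nu^{2j}}{1-uv\nu^2},\qquad
uv\nu+\frac1\nu=\frac{1-\rho(u+v)+uv}{1-\rho},
\label{G1}
\end{equation}
where $\nu=\nu(\rho)$ is the smaller root, and the ratio $(1+\rho)/(1-\rho)$ of
the final and initial adiabatic invariants.

The same algebra solves scale-invariant many-body systems in isotropic traps
\cite{many}, and recent work on driven systems \cite{recent} rests on it too.
All these solutions require that the trap have a single frequency and that the
interaction contain no length. For a frequency matrix, exact results are
available for quadratic Hamiltonians \cite{quadratic}. When a length is present,
the spectrum \cite{spectrum} and sudden quenches \cite{quench} are known
analytically, while smooth changes of frequency have been treated numerically
\cite{numerics}.

Below we remove each of the two requirements in turn. We first solve a class of
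non-quadratic systems in $d$ dimensions for an arbitrary frequency matrix. The
results are Eqs.~(\ref{wd})--(\ref{Id}), and those of \cite{PT} are the case
$d=1$. We then return to (\ref{H1}) and admit all the remaining self-adjoint
boundary conditions and all $g\le-1$. The group is of no help there, yet for a
family of smooth ramps the whole transition matrix has the closed form
(\ref{main}). To our knowledge neither result has appeared before.

Consider $N\ge d$ particles in $d$ dimensions. Their coordinates form an
$N\times d$ matrix $X$, and
\begin{equation}
H(t)=-\frac12\Delta+V(X)+\frac12\tr\left[\Omega^2(t)Q\right],\qquad Q=X^TX .
\label{Hd}
\end{equation}
The real symmetric matrix $\Omega^2(t)$ is any continuous function of time that
tends to positive limits $\Omega_\pm^2$ with integrable deviations. Its axes may
rotate. We assume that the interaction has a real zero-energy solution which is
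covariant under all linear maps $C$ with $\det C>0$:
\begin{equation}
\Bigl(-\frac12\Delta+V\Bigr)\psi_0=0,\qquad
\psi_0(XC)=(\det C)^\alpha\psi_0(X),\qquad \int\psi_0^2e^{-\tr Q}dX=1 .
\label{cov}
\end{equation}
The boundary conditions at the singularities of $V$ are those obeyed by
$\psi_0$, so that $\psi_0$ times a Gaussian lies in the domain of $H$. We put
$j=(N+2\alpha)/4$.

For $d=1$ the condition (\ref{cov}) is ordinary scale invariance. For any $N$,
$d$ and $\beta>1/2$ one may take
\begin{equation*}
\psi_0\propto\prod_{i_1<\dots<i_d}
\left|\det(\mathbf x_{i_1},\dots,\mathbf x_{i_d})\right|^\beta,\qquad
V=\frac{\Delta\psi_0}{2\psi_0},\qquad \alpha=\beta\binom Nd ,
\end{equation*}
and define $-\frac12\Delta+V$ by the form
$\frac12\int\psi_0^2|\nabla(\psi/\psi_0)|^2dX$. At $d=2$ this is the many-body
model of Murthy, Bhaduri and Sen, which they studied in a static isotropic trap
\cite{MBS}. At $N=d$ the identities $\Delta\det X=0$ and
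$|\nabla\det X|^2=(\det X)^2\tr Q^{-1}$ give the matrix analogue of (\ref{H1}):
\begin{equation*}
V=\frac g8\tr Q^{-1},\qquad g=4\beta(\beta-1),\qquad
j=\frac{d+1}4+\frac14\sqrt{1+g}.
\end{equation*}
We work with the collective states $\psi_0f(Q)$. In these examples they include
a ground state of every trap, and for (\ref{H1}) they are all the states. For
free particles they carry the group $Sp(2d,\mathbb R)$ of the nuclear collective
model \cite{RR}. We shall see that the interaction (\ref{cov}) preserves this
group and only shifts the weight, as in the theory of symmetric cones and
Wishart processes \cite{cones}.

By (\ref{cov}), $\sum_ix_{ia}\,\partial\psi_0/\partial x_{ib}=
\alpha\delta_{ab}\psi_0$. Hence, for a complex symmetric matrix $Z$,
\begin{equation*}
H\,\psi_0e^{\frac i2\tr ZQ}=
\Bigl\{\frac12\tr\left[(Z^2+\Omega^2)Q\right]-2ij\tr Z\Bigr\}
\psi_0e^{\frac i2\tr ZQ}.
\end{equation*}
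The Schr\"odinger equation is therefore satisfied by
\begin{equation}
\Psi_Y=(\det Y)^{-2j}\psi_0\exp\Bigl(\frac i2\tr\dot YY^{-1}Q\Bigr),\qquad
\ddot Y+\Omega^2(t)Y=0 .
\label{gauss}
\end{equation}
We require of the conserved Wronskians that $Y^T\dot Y=\dot Y^TY$ and
$(Y^\dagger\dot Y-\dot Y^\dagger Y)/2i>0$. Then $Y$ is invertible and
$\dot YY^{-1}$ is symmetric with positive imaginary part at all times. By
uniqueness of the Laplace transform these Gaussians span the collective space,
which is thus invariant under the evolution.

For a static trap $\Omega=\diag(\omega_a)$ take
$Y=\Omega^{-1/2}(e^{i\Omega t}+e^{-i\Omega t}z)$ with $z=z^T$, $\|z\|<1$, and
denote the state at $t=0$ by $|z\rangle$. A linear change of variables gives
$\int\psi_0^2e^{-\tr CQ}dX=(\det C)^{-2j}$ for $C>0$, and this extends
analytically to $\mathrm{Re}\,C>0$. It follows that
\begin{equation}
\langle z'|z\rangle=\det(1-\bar z'z)^{-2j},\qquad
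e^{-iHt}|z\rangle=e^{-2ijt\tr\Omega}\,|e^{-i\Omega t}ze^{-i\Omega t}\rangle .
\label{coh}
\end{equation}
The Taylor coefficients of $|z\rangle$ are a complete set of stationary states.
They are linearly independent, because the entries $Q_{ab}$, $a\le b$, are
independent variables when $N\ge d$.

All the dynamics is contained in one classical solution,
\begin{equation*}
\Omega_-^{-1/2}e^{i\Omega_-t}\ \underset{t\to-\infty}{\longleftarrow}\
\epsilon(t)\ \underset{t\to+\infty}{\longrightarrow}\
\Omega_+^{-1/2}\left(e^{i\Omega_+t}A+e^{-i\Omega_+t}B\right),
\end{equation*}
where each limit is written in the principal axes of its trap. The Wronskians
give $A^\dagger A-B^\dagger B=1$ and $A^TB=B^TA$. Putting
$Y=\epsilon+\bar\epsilon z$ in (\ref{gauss}), we find the scattering operator
and the symplectic matrix that it represents:
\begin{equation}
S|z\rangle=\det(A+\bar Bz)^{-2j}\,\bigl|(B+\bar Az)(A+\bar Bz)^{-1}\bigr\rangle,
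\qquad \mathcal S=\begin{pmatrix}A&\bar B\\ B&\bar A\end{pmatrix}.
\label{S}
\end{equation}
Every transition amplitude is thus a Taylor coefficient of
$\det(A+\bar Bz-z'B-z'\bar Az)^{-2j}$, the states being normalized by
(\ref{coh}).

This operator can be disentangled. The matrix $BA^{-1}$ is symmetric with norm
below one, so $BA^{-1}=\bar U_1\tanh\theta\,U_1^\dagger$ with $U_1$ unitary and
$\theta=\diag(\theta_a)\ge0$. Then $A=U_1\cosh\theta\,U_2$ and
$B=\bar U_1\sinh\theta\,U_2$, where $U_2$ is unitary as well. Up to a phase,
\begin{equation*}
S=T(U_1)\,S_\theta\,T(U_2),\qquad T(U)|z\rangle=|\bar UzU^{-1}\rangle ,
\end{equation*}
and $S_\theta$ is (\ref{S}) with $A=\cosh\theta$, $B=\sinh\theta$. The numbers
$\rho_a=\tanh^2\theta_a$ take the place of $\rho$.

Represent a state $\psi$ by the holomorphic function
$\langle\bar z|\psi\rangle$ of the variables $z_{ab}=z_{ba}$. Differentiation of
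(\ref{S}) gives $S_\theta=\prod_ae^{\theta_a(J^a_+-J^a_-)}$, where
\begin{equation*}
J^a_-=\partial_{aa},\qquad
J^a_+=2jz_{aa}+\sum_{b\le c}z_{ab}z_{ac}\partial_{bc},\qquad
J^a_3=j+z_{aa}\partial_{aa}+\frac12\sum_{b\ne a}z_{ab}\partial_{ab}.
\end{equation*}
By (\ref{coh}) the static Hamiltonian is $2\sum_a\omega_aJ_3^a$. One checks that
$[J_3^a,J_\pm^b]=\pm\delta_{ab}J_\pm^a$ and $[J_-^a,J_+^b]=2\delta_{ab}J_3^a$.
Unitarity of $S_\theta$ then gives $J_+^a=(J_-^a)^\dagger$, and so
$[J_+^a,J_+^b]=0$. We have $d$ commuting copies of $su(1,1)$.

The polynomials annihilated by all $J_-^a$ are spanned by the monomials
$\prod_{a<b}z_{ab}^{l_{ab}}$, whose weights are
$j_a=j+\frac12\sum_{b\ne a}l_{ab}$. Orthonormalize those of equal weights and
call the results $|l\rangle$. The normalized states
$|l,\mathbf n\rangle\propto\prod_a(J_+^a)^{n_a}|l\rangle$ are orthogonal. They
are complete, since in each degree there are as many of them as there are
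monomials. Consequently
\begin{equation}
\left|\langle l',\mathbf n|S_\theta|l,\mathbf m\rangle\right|^2
=\delta_{ll'}\prod_{a=1}^dw^{(j_a)}_{m_an_a}(\rho_a).
\label{wd}
\end{equation}
Suppose that the initial and final traps are isotropic, whatever happens in
between. Then the operators $T(U)$ act within the levels, and (\ref{wd}) is the
probability of the transition from the stationary state
$T(U_2)^{-1}|l,\mathbf m\rangle$ to the stationary state
$T(U_1)|l',\mathbf n\rangle$.

The generating function can be found for arbitrary $\Omega_\pm$. Choose
orthonormal initial and final states $i$, $f$ with definite values $I_a$ of the
operators $J_3^a$. Let $u$ and $v$ be diagonal matrices with entries in $(0,1)$,
and put $\mathcal D(u)=\diag(u^{-1/2},u^{1/2})$. Then
\begin{equation}
G=\sum_{i,f}w_{if}\prod_au_a^{I_a^i}v_a^{I_a^f}
=\frac{\prod_a\mu_a^{2j}}{\prod_{a\le b}(1-\mu_a\mu_b)},
\label{Gd}
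\end{equation}
where $\mu_a$ are the moduli of the $d$ eigenvalues of
$\mathcal M=\mathcal D(u)\mathcal S^{-1}\mathcal D(v)\mathcal S$ that lie inside
the unit circle.

To prove this we use the fixed-point method familiar for characters \cite{AB}.
We have $G=\mathrm{Tr}(\hat uS^\dagger\hat vS)$, where
$\hat u=\prod_au_a^{J_3^a}$ is of trace class. The operator under the trace acts
on $|z\rangle$ by the rule (\ref{S}), with the blocks of $\mathcal M$ in place of
those of $\mathcal S$. The corresponding map sends the ball $\|z\|<1$ into the
ball $\|z\|\le\max u_a$, so it has a fixed point. Conjugation by a suitable
$T(U)S_\theta$ moves this point to zero. The matrix $\mathcal M$ becomes block
triangular, with diagonal blocks $P$ and $(P^T)^{-1}$, and the operator acts as
\begin{equation*}
|z\rangle\mapsto(\det P)^{-2j}\bigl(1+O(z)\bigr)\,
\bigl|(P^T)^{-1}zP^{-1}+O(z^2)\bigr\rangle .
\end{equation*}
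It is therefore triangular with respect to the degree in $z$. Its eigenvalues
are $\prod_a\mu_a^{2j}\prod_{a\le b}(\mu_a\mu_b)^{k_{ab}}$, $k_{ab}=0,1,\dots$,
where $\mu_a$ are the eigenvalues of $P^{-1}$. They tend to zero, so
$|\mu_a|<1$. They belong to a product of two positive operators, so all phases
may be dropped. Their sum is (\ref{Gd}).

For scalar $u$ and $v$ the matrix $\mathcal M$ splits into $2\times2$ blocks, and
$\mu_a=\sqrt{uv}\,\nu_a$ with $\nu_a=\nu(\rho_a)$ defined in (\ref{G1}). For
isotropic $\Omega_\pm$, let $W_{mn}$ be the probability summed over all states of
the levels $2\omega_-(m+jd)$ and $2\omega_+(n+jd)$. We obtain
\begin{equation}
\sum_{m,n}W_{mn}u^mv^n=
\frac{\prod_a\nu_a^{2j}}{\prod_{a\le b}(1-uv\,\nu_a\nu_b)} .
\label{Giso}
\end{equation}

The $I_a$ are the adiabatic invariants of the separate axes. The generator
$S^\dagger J_3^aS$ corresponds to the matrix
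$\frac12\mathcal S^{-1}\diag(-e_a,e_a)\mathcal S$, where $e_a$ projects on the
axis $a$. The off-diagonal entries of this matrix change some $I_b$ and have zero
mean. The diagonal ones are $\mp\frac12(|A_{ab}|^2+|B_{ab}|^2)$. Hence, for every
initial state with definite $I_b$,
\begin{equation}
\langle I_a^f\rangle=\sum_b\left(|A_{ab}|^2+|B_{ab}|^2\right)I_b^i .
\label{Id}
\end{equation}
At $d=1$ the formulas (\ref{wd}), (\ref{Giso}) and (\ref{Id}) turn into the three
results of \cite{PT}.

We now give up scale invariance and return to (\ref{H1}). Put
$s=\frac12\sqrt{1+g}$, so that $s=i\sigma$ for $g<-1$. For $g\ge3$ no boundary
condition is needed. For $g<3$ the self-adjoint conditions are \cite{extensions}
\begin{equation*}
[\chi,\psi]\equiv\lim_{x\to0}(\chi\psi'-\chi'\psi)=0 ,
\end{equation*}
where $\chi$ is a real solution of $\chi''=g\chi/4x^2$. The real powers
$\chi=x^{1/2\pm s}$ are covered by (\ref{cov}). Every other choice contains a
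length $\ell$:
\begin{equation}
\chi=\sqrt x\,\eta\bigl(\ln(x/\ell)\bigr),\qquad
\eta(q)=\frac{\sinh sq}{s}\quad\text{or, for $0<s<1$,}\quad\eta(q)=\cosh sq .
\label{bc}
\end{equation}
Here and below $s=0$ is understood as a limit. The case $g=0$ describes two atoms
with scattering length $\pm\ell$, the case $g=-1$ two atoms in a plane, and
$g<-1$ the Efimov trimers.

For $\omega=1$ the solution with energy $E$ that decays at infinity is the
Whittaker function $\phi_E(x)=x^{-1/2}W_{E/2,s/2}(x^2)$. It is entire in $E$,
square integrable, and real for real $E$. Its expansion at the origin gives the
known equation \cite{spectrum} for the levels $\omega\ep$ at any frequency:
\begin{equation}
M(\ep)\equiv\frac{\Gamma\left(\frac{1+s-\ep}2\right)}
{\Gamma\left(\frac{1-s-\ep}2\right)}
=\pm\frac{\Gamma(1+s)}{\Gamma(1-s)}\,(\ell^2\omega)^{-s}.
\label{levels}
\end{equation}
The lower sign belongs to the second choice in (\ref{bc}). At $s=0$ the equation
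reads $M(\ep)\equiv(\ln\Gamma)'\left(\frac{1-\ep}2\right)=
2\Gamma'(1)-\ln(\ell^2\omega)$. The spectrum is not equidistant, and for $g<-1$
it is unbounded below.

Fix $\omega_-\ne\omega_+$ and a rate $\gamma>0$, and put
$q_\pm=-\frac12\ln\omega_\pm$. We define $q(\tau)$, lying between $q_-$ and
$q_+$, and the frequency ramp by
\begin{equation}
\frac{\sinh s(q-q_-)}{\sinh s(q_+-q)}=e^{\gamma\tau},\qquad
t=\int_0^\tau e^{2q}d\tau,\qquad
\omega^2(t)=e^{-4q}\left(1+q'^2-q''\right),
\label{ramp}
\end{equation}
where primes denote $d/d\tau$. For $g<-1$ we require $\sigma|q_+-q_-|<\pi$; for
three identical bosons this allows frequency ratios up to about $515$. The ramp
is smooth, does not depend on $\ell$, and approaches $\omega_\pm$ exponentially.
For large $\gamma$ the trap may be inverted for a while, which does not affect
what follows. Let $\omega_\pm\ep_k^\pm$ be the initial and final levels, numbered
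so that $\ep_k^-$ passes into $\ep_k^+$ when $\omega$ in (\ref{levels}) varies
from $\omega_-$ to $\omega_+$.

The function $r=e^q$ obeys $\ddot r+\omega^2r=r^{-3}$. The standard substitution
\cite{lens} $\psi=r^{-1/2}e^{i\dot rx^2/2r}\Phi(x/r,\tau)$ therefore gives
$i\partial_\tau\Phi=h\Phi$, where $h$ is (\ref{H1}) with $\omega=1$. The phase
factor does not affect the boundary condition, because $x\chi\psi\to0$ at the
origin, but the dilation replaces $\ell$ by $\ell e^{-q}$. Since
$\eta''=s^2\eta$,
\begin{equation*}
\eta(\zeta+q)\sinh s(q_+-q_-)=
\eta(\zeta+q_-)\sinh s(q_+-q)+\eta(\zeta+q_+)\sinh s(q-q_-).
\end{equation*}
So the ramp (\ref{ramp}) leads to the problem
\begin{equation}
i\partial_\tau\Phi=h\Phi,\qquad [\chi_-,\Phi]+e^{\gamma\tau}[\chi_+,\Phi]=0 ,
\label{problem}
\end{equation}
where $\chi_\pm$ are the functions (\ref{bc}) with lengths $\ell e^{-q_\pm}$.

We solve (\ref{problem}) by a contour integral, in the spirit of Demkov and
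Osherov \cite{DO}. Put $D_\pm(E)=[\chi_\pm,\phi_E]$, $R=D_+/D_-$ and
$\kappa=2[\chi_-,\chi_+]\ne0$. The zeros of $D_\pm$ are $\ep_k^\pm$. Green's
formula gives
\begin{equation}
\int_0^\infty\phi_{E'}\phi_E\,dx=
\frac{D_-(E')D_+(E)-D_+(E')D_-(E)}{\kappa(E-E')} .
\label{green}
\end{equation}
Taking $E'=\bar E$, we see that $R/\kappa$ maps the upper half-plane into itself.
Hence the zeros and poles of $R$ are simple and alternate. The instantaneous
levels obey $R=-e^{-\gamma\tau}$, so $R<0$ exactly on the disjoint intervals
between $\ep_k^-$ and $\ep_k^+$. Let $\xi(\lambda)=\sgn\kappa$ on these intervals
and $\xi=0$ in the gaps between them, and fix a point $E_0$ inside a gap. The
function $\ln R$ has a bounded imaginary part with boundary value $\pi\xi$, so it
is the Cauchy integral \cite{AD}
\begin{equation}
\ln\frac{R(E)}{R(E_0)}
=\int\xi(\lambda)\Bigl(\frac1{\lambda-E}-\frac1{\lambda-E_0}\Bigr)d\lambda
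=\sum_k\ln\frac{(E-\ep_k^+)(E_0-\ep_k^-)}{(E-\ep_k^-)(E_0-\ep_k^+)} .
\label{R}
\end{equation}
In particular, $\ln R=O(\ln(2+|E|))$ on horizontal strips away from the real
axis. By (\ref{green}) the norm of $\phi_E/D_+(E)$ grows there at most as a
power of $|E|$.

We need to know that the gaps fill a finite fraction of the axis:
\begin{equation}
\limsup_{x\to\pm\infty}\ \frac1{|x|}\Bigl|\int_{E_0}^x\xi\,d\lambda\Bigr|<1 .
\label{density}
\end{equation}
For real $s$ the function $M$ is bounded on the union of the intervals, by
(\ref{levels}). But $M\to\infty$ as $E\to-\infty$. As $E\to+\infty$, the
reflection formula gives
$M\simeq(E/2)^s\cos\frac\pi2(E+s)/\cos\frac\pi2(E-s)$, or
$M=\ln(E/2)-\pi\tan(\pi E/2)+o(1)$ at $s=0$. The intervals thus shrink to the
points $2k+1-s$, and the limit in (\ref{density}) is zero.

For $s=i\sigma$ we have $M=e^{2i\vartheta(E)}$. The phase $\vartheta$ changes by
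$\delta=\sigma|q_+-q_-|<\pi$ on each interval and by $\pi-\delta$ on each gap. Its
rate of change,
\begin{equation*}
-\vartheta'(E)=\sum_{k\ge0}\frac{\sigma}{(2k+1-E)^2+\sigma^2},
\end{equation*}
lies between two positive constants for $E>0$, and between two positive multiples
of $1/(1+|E|)$ for $E<0$. The lengths of intervals and gaps are therefore bounded
above and below, in the variable $E$ on the right and in $\ln(1+|E|)$ on the left.
This gives (\ref{density}) again.

Next we solve the difference equation $K(E)=R(E)K(E-i\gamma)$. By (\ref{R}), a
solution is
\begin{equation*}
K(E)=R(E_0)^{\frac{E-E_0}{i\gamma}}\prod_k\frac{\Pi(E,\ep_k^+)}{\Pi(E,\ep_k^-)},
\qquad
\Pi(E,\lambda)=
\frac{\Gamma\bigl(1+\frac{E-\lambda}{i\gamma}\bigr)}
{\Gamma\bigl(1+\frac{E_0-\lambda}{i\gamma}\bigr)}\,
|E_0-\lambda|^{-\frac{E-E_0}{i\gamma}} .
\end{equation*}
The logarithm of the product is $\int\xi\,\partial_\lambda\ln\Pi\,d\lambda$. It
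converges, since $\partial_\lambda\ln\Pi=O(\lambda^{-2})$ by Stirling's formula.
Thus $K$ is holomorphic and has no zeros for $\im E>-\gamma$. Write
\begin{equation*}
\sh x=\sinh\frac{\pi x}\gamma,\qquad
\Lambda(x)=\Bigl|\Gamma\Bigl(1+\frac{ix}\gamma\Bigr)\Bigr|^2
=\frac{\pi x}{\gamma\sh x}.
\end{equation*}
On the real axis
\begin{equation}
|K(x)|^2=\prod_k\frac{\Lambda(x-\ep_k^+)\Lambda(E_0-\ep_k^-)}
{\Lambda(x-\ep_k^-)\Lambda(E_0-\ep_k^+)} .
\label{modK}
\end{equation}
Since $\Lambda'/\Lambda=-\frac\pi\gamma\sgn x+\frac x{1+x^2}+
O\bigl(\frac1{1+x^2}\bigr)$, we get
\begin{equation*}
\ln|K(x)|=\frac\pi\gamma\int_{E_0}^x\xi\,d\lambda+O(\ln(2+|x|)).
\end{equation*}
Further, $(\ln\Gamma)''(z)=1/z+O(|z|^{-2})$ for $\mathrm{Re}\,z\ge1/2$. With
(\ref{R}) this gives $i\gamma K'/K=\ln R(E+i\gamma)+O(1)$ in the strip
$|\im E|\le\gamma/2$, so the same estimate of $\ln|K|$ holds throughout the strip.
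By (\ref{density}), the function
\begin{equation*}
F(E)=\frac{\pi K(E)}{\gamma K(\ep_m^-)\sh(E-\ep_m^-)}
\end{equation*}
decays exponentially at both ends of the strip. Its only pole there is $\ep_m^-$,
with residue one, and it obeys $F(E)/R(E)=-F(E-i\gamma)$.

Let $C_\pm$ be the lines $\im E=\pm\gamma/2$, run from left to right. The solution
of (\ref{problem}) that starts on the level $m$ is
\begin{equation}
\Phi(\tau)=e^{-i\ep_m^-\tau}\frac{\phi_{\ep_m^-}}{D_+(\ep_m^-)}
+\frac1{2\pi i}\int_{C_+}e^{-iE\tau}F(E)\frac{\phi_E}{D_+(E)}\,dE .
\label{Phi}
\end{equation}
Indeed, the integral converges in $L^2$ even after multiplication of the
integrand by $E$. We may therefore apply $\partial_\tau$, $h$ and the boundary
forms under the integral sign, and the Schr\"odinger equation holds. The residue
theorem and the difference equation give, respectively,
\begin{equation*}
[\chi_+,\Phi]=\frac1{2\pi i}\int_{C_-}e^{-iE\tau}F\,dE,\qquad
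[\chi_-,\Phi]=\frac1{2\pi i}\int_{C_+}e^{-iE\tau}\frac FR\,dE
=-e^{\gamma\tau}[\chi_+,\Phi],
\end{equation*}
which is the boundary condition. The integral in (\ref{Phi}) has norm
$O(e^{\gamma\tau/2})$ and vanishes as $\tau\to-\infty$. No other solution has this
asymptotics, because (\ref{problem}) conserves the norm.

To find the final state, project (\ref{Phi}) on $\phi_{\ep_n^+}$ by means of
(\ref{green}) and move the contour to $C_-$. The pole at $\ep_m^-$ cancels the
first term of (\ref{Phi}), and the pole at $\ep_n^+$ leaves
\begin{equation*}
\int_0^\infty\phi_{\ep_n^+}\Phi\,dx=
-\frac{D_-(\ep_n^+)}\kappa F(\ep_n^+)e^{-i\ep_n^+\tau}
+\int_0^\infty\phi_{\ep_n^+}\widetilde\Phi\,dx .
\end{equation*}
Here $\widetilde\Phi$ is the integral term of (\ref{Phi}) taken along $C_-$, and
its norm is $O(e^{-\gamma\tau/2})$. The first term is therefore the transition
amplitude up to normalization, and the probabilities add up to one. From
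(\ref{green}),
\begin{equation*}
\Bigl\|\frac{\phi_{\ep_m^-}}{D_+(\ep_m^-)}\Bigr\|^2
=\Bigl|\frac{(1/R)'(\ep_m^-)}\kappa\Bigr|,\qquad
\Bigl\|\frac{\phi_{\ep_n^+}}{D_-(\ep_n^+)}\Bigr\|^2
=\Bigl|\frac{R'(\ep_n^+)}\kappa\Bigr| ,
\end{equation*}
so that $w_{mn}=|F(\ep_n^+)|^2/|R'(\ep_n^+)\,(1/R)'(\ep_m^-)|$. Now insert the
products (\ref{R}) and (\ref{modK}). The point $E_0$ drops out, and each
difference of levels $x$ appears in the combination
$x/\Lambda(x)=(\gamma/\pi)\sh x$. We arrive at
\begin{equation}
w_{mn}=\frac1{\sh^2(\ep_n^+-\ep_m^-)}\ {\prod_k}'\,
\left|\frac{\sh(\ep_m^--\ep_k^+)\,\sh(\ep_n^+-\ep_k^-)}
{\sh(\ep_m^--\ep_k^-)\,\sh(\ep_n^+-\ep_k^+)}\right| .
\label{main}
\end{equation}
The prime means that the two vanishing factors in the denominator are omitted.
The product converges exponentially. This is the exact transition probability for
the ramp (\ref{ramp}), for every $g<3$ and every boundary condition (\ref{bc}). It
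involves only the rate $\gamma$ and the roots of (\ref{levels}).

If only two levels are kept, (\ref{main}) becomes the Demkov--Kunike formula for a
$\tanh$ sweep \cite{DK}. For any finite number of levels the calculation is a
version of the classical connection problem for ${}_nF_{n-1}$. A multilevel
$\tanh$ model was reduced to a Fuchsian system in \cite{KNL}, where the
probabilities were left open.

Formula (\ref{main}) also shows that the coefficient $\rho$ ceases to determine
the transitions once a length is present. The classical solution for (\ref{ramp})
is $re^{i\tau}$, so $\rho=0$ for every $\gamma$, and (\ref{w1}) would give no
transitions at all. Yet every $w_{mn}$ in (\ref{main}) is positive. For a slow
ramp, replacing each $|\sh x|$ by $\frac12e^{\pi|x|/\gamma}$ gives
\begin{equation*}
w_{mn}\simeq\exp\Bigl[-\frac{2\pi}\gamma\Bigl(|\ep_n^+-\ep_m^-|
-\int_{\ep_m^-}^{\ep_n^+}\xi\,d\lambda\Bigr)\Bigr],\qquad\gamma\to0 .
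\end{equation*}
For transitions in the direction in which the levels move, the exponent is
$2\pi/\gamma$ times the total length of the gaps that are crossed.

The derivation used only (\ref{problem}) and (\ref{density}). Hence (\ref{main})
holds also in a static trap, $\omega=1$, when $0\le s<1$ and the right-hand side
of (\ref{levels}) is swept as $c_0+c_1\tanh(\gamma t/2)$ with any real $c_0$ and
$c_1\ne0$. At $g=0$ this is a sweep of the inverse scattering length, which may
pass through the resonance.

In conclusion, the $SU(1,1)$ solution of the singular oscillator has been extended
in two directions. For the interactions (\ref{cov}), the amplitudes, generating
function and adiabatic invariants of the collective states are found in any
dimension and for an arbitrary frequency matrix. For the one-dimensional
oscillator, every coupling and boundary condition outside the scale-invariant case
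admits the exact transition matrix (\ref{main}). The second result concerns the
ramps (\ref{ramp}); we do not have a closed formula for a fixed $\ell$ and an
arbitrary $\omega(t)$.

\end{document}
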